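\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Dx}{\langle D_x\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the zero-viscosity limit]
{A short proof of the zero-viscosity limit in the half-space for vorticity away from the boundary}
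\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei, Tao and Zhang justified the Prandtl expansion for the Navier--Stokes equations in $\R^3_+$ when the initial vorticity vanishes near the boundary, extending a theorem of Maekawa. We give a short proof of their theorem, with the same rate in $L^2\cap L^\infty$. Written in Ukai's unknown, the boundary layer part of the exact solution solves a heat equation with Dirichlet data. One estimate for the heat kernel then gives both the existence of the Prandtl solution and the convergence to it.
\end{abstract}

\maketitle

\section{Introduction}

We study the behaviour as $\e\to0$ of a viscous incompressible flow above a flat wall:
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_tU^\e+U^\e\cdot\na U^\e+\na p^\e=\e^2\Delta U^\e,\qquad \dv U^\e=0\quad\text{in }\R^3_+,\\
&U^\e|_{y=0}=0,\qquad U^\e|_{t=0}=U_0.
\end{aligned}\right.
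\end{equation}
Points of $\R^3_+$ are written $(x,y)$ with $x\in\R^2$ and $y>0$. The velocity $U^\e=(u^\e,v^\e)$ has horizontal part $u^\e\in\R^2$ and vertical part $v^\e$.

The formal limit $U^e=(u^e,v^e)$ solves the Euler equations
\begin{equation}\label{Euler}
\pa_tU^e+U^e\cdot\na U^e+\na p^e=0,\qquad \dv U^e=0,\qquad v^e|_{y=0}=0,\qquad U^e|_{t=0}=U_0.
\end{equation}
For smooth data, convergence is known in the whole space \cite{Kato,Swann} and under Navier's slip condition \cite{XX,MR}. The no-slip condition creates a layer of amplitude one and width $\e$, for which Prandtl's theory predicts
\begin{equation}\label{ansatz}
U^\e(t,x,y)=U^e(t,x,y)+(u^p,\e v^p)\Big(t,x,\frac y\e\Big)+O(\e).
\end{equation}
The equation for $u^p$ is well posed for data analytic in $x$ \cite{SC1,LCS}. In Sobolev spaces both this equation and the expansion are subject to instabilities \cite{GD,Gr}.

Sammartino and Caflisch \cite{SC2} proved \eqref{ansatz} for analytic data, and an energy proof was given in \cite{WWZ}. Maekawa \cite{M} proved it in the half-plane for Sobolev data whose vorticity vanishes near the wall. The three-dimensional case is due to Fei, Tao and Zhang \cite{FTZ}. They construct a two-term approximate solution, and control the error by coupled analytic and conormal energy estimates for the velocity, the pressure and two parts of the vorticity.

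Later work has been based on the Green function of the Stokes problem for the vorticity. Nguyen and Nguyen \cite{NN} obtained the $L^2$ inviscid limit for analytic data without any expansion. This was extended to data analytic only near the wall in \cite{KVW} and, in three dimensions, in \cite{W}. These papers do not give \eqref{ansatz}. The simplification closest to our purpose is that of Kukavica, Nguyen, Vicol and Wang \cite{KNVW}. They prove \eqref{ansatz} in $\mathbb T\times\R_+$, for data analytic near the wall and without higher order correctors, by estimating the error vorticity in $L^1$-based norms that are analytic in both variables. Rough vorticity in the half-plane is treated in \cite{HWYZ,WYZ}.

Our aim is a short and complete proof of the theorem of \cite{FTZ}. It needs no approximate solution, no pressure estimate, no boundary condition or Green function for the vorticity, and no abstract Cauchy--Kowalevski theorem. Beyond standard linear estimates, we quote only the classical local existence theorems recalled in Section \ref{sec:local}.

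The assumptions on $U_0=(u_0,v_0)$ are
\begin{equation}\label{data}
\dv U_0=0,\qquad U_0|_{y=0}=0,\qquad 2d_0:=\operatorname{dist}\big(\operatorname{supp}\curl U_0,\{y=0\}\big)>0.
\end{equation}
With $h=u^e|_{y=0}$, the Prandtl system for $(u^p,v^p)(t,x,z)$ is
\begin{equation}\label{Prandtl}
\left\{\begin{aligned}
&\pa_tu^p-\pa_z^2u^p+u^p\cdot\na_xh+(h+u^p)\cdot\na_xu^p\\
&\hspace{3.5cm}+\big(v^p-v^p|_{z=0}+z\,\pa_yv^e|_{y=0}\big)\pa_zu^p=0,\\
&\na_x\cdot u^p+\pa_zv^p=0,\\
&u^p|_{t=0}=0,\qquad u^p|_{z=0}=-h,\qquad \lim_{z\to\infty}(u^p,v^p)=0.
\end{aligned}\right.
\end{equation}

\begin{Theorem}\label{thm:main}
Let $U_0\in H^{10}(\R^3_+)$ satisfy \eqref{data}. There are $T,C>0$, depending only on $d_0$ and $\|U_0\|_{H^{10}}$, with the following properties. The systems \eqref{Euler} and \eqref{Prandtl} have solutions on $[0,T]$. For every $\e\in(0,1]$, the system \eqref{NS} has a unique strong solution on $[0,T]$, and
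\begin{align*}
&\sup_{0\le t\le T}\Big\|u^\e-u^e-u^p\Big(t,x,\frac y\e\Big)\Big\|_{L^2\cap L^\infty(\R^3_+)}\le C\e,\\
&\sup_{0\le t\le T}\Big\|v^\e-v^e-\e v^p\Big(t,x,\frac y\e\Big)\Big\|_{L^2\cap L^\infty(\R^3_+)}\le C\e.
\end{align*}
\end{Theorem}

This is \cite[Theorem 1.1]{FTZ}, with $H^{10}$ in place of $H^{30}$. The Prandtl solution is unique in a class of functions analytic in $x$ and Gaussian in $z$; see the appendix.

The proof has four ingredients.

\begin{itemize}
\item[1.] As long as $U^\e$ is bounded, and for a short time, the vorticity is $O(e^{-c/\e^2})$ in a strip between the wall and the initial vorticity. This follows from Davies' exponential weight argument \cite{D}. The weak interaction of inner and outer vorticity is Maekawa's mechanism \cite{M}, and an intermediate region is treated separately in \cite{HWYZ,WYZ}.

\item[2.] We cut the exact solution in this strip. The cut-off is applied to a field $m$ that differs from $U^\e$ by a gradient, as in gauge formulations \cite{EL}, and that is itself exponentially small there. The outer piece is compared with $U^e$ by an ordinary $H^3$ estimate.

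\item[3.] For the inner piece we use the unknown $u+\na_x|D_x|^{-1}v$ from Ukai's solution of the Stokes problem \cite{U}. It removes the pressure, keeps the Dirichlet condition, and preserves localization near the wall.

\item[4.] The nonlinearity loses one derivative $\na_x$ or $z\pa_z$. As in \cite{M,FTZ}, we compensate by shrinking an analytic weight and a Gaussian weight. Following Duchon and Robert \cite{DR}, we take the supremum in time before integrating in frequency, so that the heat operator recovers the whole derivative. We also freeze the analytic weight at $|\xi|=\e^{-2}$, where the viscosity takes over. The weight is then at most $e^{5/\e^2}$ on the inner piece, and the cut-off errors are negligible even though we prove no analyticity for them.
\end{itemize}

The argument relies on the flat wall and on \eqref{data}. It does not cover the larger class of two-dimensional data in \cite{KNVW}.

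Sections \ref{sec:dec} and \ref{sec:bl} contain the decomposition and the equation of the inner piece. The norms and the heat estimate are in Section \ref{sec:fun}. In Section \ref{sec:proof} we deduce the theorem from three estimates, which are proved in Sections \ref{sec:gap}--\ref{sec:prandtl}. The appendix constructs the Euler and Prandtl solutions.

\section{Decomposition of the solution}\label{sec:dec}

We drop the superscript and write $U=(u,v)$ and $\omega=\curl U$. A vector field is written $F=(F_h,F_3)$. The Fourier transform in $x$ is denoted by $\wh f(\xi,y)$. For an interval $I$, $H^j(I)$ stands for $H^j(\R^2\times I)$; norms with no domain are taken over $\R^3_+$. We abbreviate $L^q(0,T;H^j)$ to $L^q_TH^j$.

The change $U\mapsto U(\ell t,\ell x,\ell y)$ replaces $\e^2$ by $\e^2/\ell$. It preserves \eqref{Euler}, and it preserves \eqref{Prandtl} if $(u^p,v^p)$ is replaced by $(u^p,\sqrt\ell\,v^p)(\ell t,\ell x,\sqrt\ell z)$. We may therefore assume that
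\[
\curl U_0=0\quad\text{for }y<6.
\]
We work with $\e\le1$. Values of $\e$ in a compact subset of $(0,\infty)$ are dealt with at the end of Section \ref{sec:proof}.

\subsection{Classical local theory}\label{sec:local}

We use the following two facts.

\smallskip
\noindent\textbf{(E)} \cite{Kato} For divergence-free data in $H^{10}(\R^3)$, the Euler equations have a unique solution in $C([0,T];H^{10})\cap C^1([0,T];H^9)$. The time $T$ and the norm of the solution are controlled by the norm of the data.

\smallskip
\noindent\textbf{(NS)} \cite{H,So} For fixed $\e>0$ and divergence-free $U_0\in H^2\cap H^1_0$, the system \eqref{NS} has a unique maximal strong solution $U\in C([0,T^*);H^2)$. For $T<T^*$ it belongs to
\[
\cZ_T=L^2(0,T;H^3)\cap H^1(0,T;H^1)
\]
and satisfies the energy bound
\begin{equation}\label{energy}
\|U\|_{L^\infty_TL^2}+\e\|\na U\|_{L^2_TL^2}\le 2\|U_0\|_{L^2}.
\end{equation}
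If $T^*<\infty$, then $U$ is unbounded on $[0,T^*)\times\R^3_+$. The local existence time and the local $H^2$ bound are uniform for data bounded in $H^2$ and for $\e$ in a compact subset of $(0,\infty)$.

\smallskip
Our data satisfy $\pa_x^\alpha U_0\in H^2\cap H^1_0$ for $|\alpha|\le3$. Tangential difference quotients therefore give $\pa_x^\alpha U\in\cZ_T$ for these $\alpha$. We use this only qualitatively.

The Leray projector $\PP$ of $\R^3_+$ is obtained by extending $F_h$ evenly and $F_3$ oddly in $y$, and applying the projector of $\R^3$. In particular $\|\PP F\|_{H^j}\le C\|F\|_{H^j}$ if $F$ vanishes near the wall.

\subsection{Irrotational fields and interior regularity}

\begin{Lemma}\label{lem:pot}
Let $V\in H^2(\R^3_+)$ satisfy $V_3|_{y=0}=0$, and let $\dv V=0$, $\curl V=0$ for $y<L$. Then
\begin{equation}\label{cosh}
\wh V_h(\xi,y)=\cosh(|\xi|y)\,\wh V_h(\xi,0)\quad\text{for }y<L.
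\end{equation}
If $V(t)$ is such a field with $L=4$ for each $t\in[0,T]$, and $V(0)=0$ for $y<4$, then
\begin{equation}\label{trace}
\Big\|\sup_{t\le T}e^{\frac72|\xi|}|\wh V_h(t,\xi,0)|\Big\|_{L^2_\xi}\le C\|\pa_tV\|_{L^1_TL^2}.
\end{equation}
\end{Lemma}

\begin{proof}
The field $V_h$ is harmonic in the strip, and $\pa_yV_h=\na_xV_3$ vanishes at $y=0$. This gives \eqref{cosh}. Integrating its square over $\frac72<y<4$, we find
\[
e^{\frac72|\xi|}|\wh V_h(t,\xi,0)|\le3\|\wh V(t,\xi,\cdot)\|_{L^2_y(0,4)}\le3\int_0^T\|\pa_t\wh V(s,\xi,\cdot)\|_{L^2_y}\,ds.
\]
Now take the $L^2_\xi$ norm.
\end{proof}

Since $u_0|_{y=0}=0$, formula \eqref{cosh} and the divergence condition show that
\begin{equation}\label{rest}
U_0=0\quad\text{for }y<6.
\end{equation}

\begin{Lemma}\label{lem:int}
Let $T<T^*$, $T\le1$, and $|U|\le M_1$ on $[0,T]\times\R^3_+$. For $a>0$ and $1\le j\le11$,
\[
\|U\|_{L^2_TH^j(a,\infty)}\le C\e^{-2j},\qquad C=C(a,M_1,\|U_0\|_{H^{10}}).
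\]
\end{Lemma}

\begin{proof}
The case $j=1$ follows from \eqref{energy}. Assume the bound for some $j\le10$ and all $a$. Let $\zeta(y)$ be smooth, supported in $y>a/4$, and equal to $1$ for $y\ge a/2$. On $\R^3$,
\[
(\pa_t-\e^2\Delta)(\zeta\omega)=f:=-\zeta\curl\dv(U\otimes U)-\e^2[\Delta,\zeta]\omega .
\]
Moser's inequality $\|U\otimes U\|_{H^j(I)}\le C\|U\|_{L^\infty}\|U\|_{H^j(I)}$ gives $\|f\|_{H^{j-2}(\R^3)}\le C\|U\|_{H^j(a/4,\infty)}$. The $H^{j-1}$ energy estimate for the heat equation then yields
\[
\|\zeta\omega\|_{L^2_TH^j}\le C\e^{-2}\big(\|U_0\|_{H^j}+\|f\|_{L^2_TH^{j-2}(\R^3)}\big)\le C\e^{-2j-2}.
\]
Finally $-\Delta U=\curl\omega$, so $\|U\|_{H^{j+1}(a,\infty)}\le C(\|\zeta\omega\|_{H^j}+\|U\|_{L^2})$.
\end{proof}

\subsection{The three parts of the velocity}

Define
\begin{equation}\label{def:m}
m(t)=U_0-\int_0^t\big(\omega\times U+\e^2\curl\omega\big)\,ds.
\end{equation}
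By \eqref{NS}, $m-U$ is a gradient. Hence $U=\PP m$ and $\omega=\curl m$. For a cut-off function $\chi(y)$ it follows that
\begin{equation}\label{eq:chi}
\pa_t(\chi m)+\curl(\chi m)\times U+\e^2\curl\curl(\chi m)=E_\chi,
\end{equation}
where
\begin{equation}\label{def:E}
E_\chi=(\na\chi\times m)\times U+\e^2\big(\na\chi\times\curl m+\curl(\na\chi\times m)\big).
\end{equation}

Fix smooth functions $\chi_p,\chi_e$ with $\chi_p=1$ for $y\le1$, $\chi_p=0$ for $y\ge2$, $\chi_e=0$ for $y\le4$, and $\chi_e=1$ for $y\ge5$. We write $E_p,E_e$ for the corresponding errors \eqref{def:E}, and split
\[
U=B+S+V,\qquad B=\PP(\chi_pm),\quad S=\PP\big((1-\chi_p-\chi_e)m\big),\quad V=\PP(\chi_em).
\]
All three fields are divergence-free and tangent to the wall. Moreover $\curl B=0$ for $y>2$, and $\curl V=0$ for $y<4$. By \eqref{rest}, $B=S=0$ and $V=U_0$ at $t=0$. For $T<T^*$, $T\le1$, Lemma \ref{lem:int} gives $\pa_tm\in L^2_TH^9(1,\infty)$. Therefore
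\begin{equation}\label{qual}
V,S\in H^1(0,T;H^9),\qquad \Dx^3B=\Dx^3(U-V-S)\in\cZ_T.
\end{equation}

\section{The boundary layer system and Ukai's unknown}\label{sec:bl}

\subsection{Elimination of the pressure}

Let $\cR=\na_x|D_x|^{-1}$. It has symbol $i\xi/|\xi|$, and $\cR\cdot\cR=-1$. Define
\[
\wh{\cK f}(y)=|\xi|\int_y^\infty e^{-|\xi|(y'-y)}\wh f(y')\,dy',\qquad
\wh{\cJ f}(y)=|\xi|\int_0^ye^{-|\xi|(y-y')}\wh f(y')\,dy',
\]
and, for a vector field $F\in L^2$,
\[
\cQ F=F_h+\cR\,\cK(\cR\cdot F_h+F_3).
\]
These operators are bounded on $L^2$. The value of $\cQ F$ at height $y$ depends only on the values of $F$ at heights $y'\ge y$.

\begin{Lemma}\label{lem:Q}
The operator $\cQ$ annihilates gradients, so that $\cQ\PP=\cQ$. If $\dv F=0$, then $\cQ F=F_h+\cR F_3$.
\end{Lemma}

\begin{proof}
Fix $\xi\ne0$. Integration by parts gives $\cK(|D_x|-\pa_y)f=|D_x|f$. If $F=\na q$, then $\cR\cdot F_h+F_3=-(|D_x|-\pa_y)q$, and so $\cQ F=\na_xq-\cR|D_x|q=0$. If $\dv F=0$, then $\cR\cdot F_h+F_3=|D_x|^{-1}(|D_x|-\pa_y)F_3$, which $\cK$ maps to $F_3$.
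\end{proof}

Our unknown in the boundary layer is the horizontal field $b$ defined by
\[
b=\cQ(\chi_pm)=B_h+\cR\beta,\qquad\text{where }\beta=B_3.
\]
It vanishes for $y\ge2$. Put $c=-\cR\cdot b$. The condition $\dv B=0$ reads $(\pa_y+|D_x|)\beta=|D_x|c$. Since $\beta|_{y=0}=0$, we obtain
\begin{equation}\label{Bb}
\beta=\cJ c,\qquad B=(b-\cR\beta,\ \beta)=(b,c)-\na|D_x|^{-1}\beta .
\end{equation}
In particular $\curl B=\curl(b,c)$.

\subsection{The equation for $b$}

Set
\begin{equation}\label{def:g}
g=u-b=V_h+S_h-\cR\beta,\qquad \gamma=\pa_yg+\na_xc=\pa_y(V_h+S_h)+\na_x\beta .
\end{equation}
The identity $\curl G\times U=U\cdot\na G-\sum_{j=1}^3U_j\na G_j$, applied to $G=(b,c)$, gives
\[
\curl B\times U=F-\na\big(g\cdot b+\tfrac12|b|^2\big),\qquad
F:=U\cdot\na(b,c)+\sum_{j=1}^2b_j\na g_j-v\na c .
\]

From now on $z=y/\e$, and a function of $y$ is also regarded as a function of $z$. Sobolev norms always refer to the variable $y$. Let
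\[
\cM f=\frac1y\int_0^yf\,dy'=\frac1z\int_0^zf\,dz',
\]
so that $v=-y\cM(\na_x\cdot u)$. Introduce
\[
N(g,b)=(g+b)\cdot\na_xb-\cM\big(\na_x\cdot(g+b)\big)\,z\pa_zb+\sum_{j=1}^2b_j\na_xg_j .
\]
Since $y\pa_y=z\pa_z$, the components of $F$ are
\begin{equation}\label{def:F}
F_h=N(g,b)-v\na_xc,\qquad F_3=u\cdot\na_xc+b\cdot\pa_yg=g\cdot\na_xc+b\cdot\gamma .
\end{equation}

Apply $\cQ$ to \eqref{eq:chi} with $\chi=\chi_p$. By Lemma \ref{lem:Q}, $\cQ\curl\curl B=-\cQ\Delta B=-\Delta b$. Writing $L_\e=\pa_t-\pa_z^2-\e^2\Delta_x$ and using $u|_{y=0}=0$, we arrive at
\begin{equation}\label{eq:b}
L_\e b=\cQ(E_p-F),\qquad b|_{z=0}=-(V_h+S_h)|_{y=0},\qquad b|_{t=0}=0.
\end{equation}

The Prandtl system has the same form. In \eqref{Prandtl} we have $v^p=\int_z^\infty\na_x\cdot u^p\,dz'$ and $\pa_yv^e|_{y=0}=-\na_x\cdot h$. As long as $\curl U^e$ vanishes on the wall, we also have $u^p\cdot\na_xh=\sum_ju^p_j\na_xh_j$. Thus \eqref{Prandtl} is equivalent to
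\begin{equation}\label{eq:up}
L_0u^p=-N(h,u^p),\qquad u^p|_{z=0}=-h,\qquad u^p|_{t=0}=0 .
\end{equation}
The counterpart of $F$ is
\[
F^p=\big(N(h,u^p),\ -h\cdot\na_x(\cR\cdot u^p)\big).
\]

\section{Functional framework and linear estimates}\label{sec:fun}

\subsection{Functional framework}

Let
\[
0\le\e\le1,\qquad 0<\rho_0\le2,\qquad \lambda\ge64,\qquad T\le\frac{\rho_0}{4\lambda}.
\]
Put $\rho(t)=\rho_0-\lambda t$, so that $\frac34\rho_0\le\rho\le\rho_0$ on $[0,T]$. Put $\Lambda(\xi)=\min(|\xi|,\e^{-2})$, with $\Lambda=|\xi|$ if $\e=0$. For functions of $(t,x,z)$ we define
\begin{align*}
&\|a\|_A=\Big\|\langle\xi\rangle^2\sup_{t\le T,\ z>0}e^{\rho(t)\Lambda(\xi)}|\wh a(t,\xi,z)|\Big\|_{L^2_\xi},\\
&\|f\|_X=\big\|e^{\rho(t)z^2}f\big\|_A,\qquad\quad \|f\|_Y=\|\Dx f\|_X+\|z\pa_zf\|_X .
\end{align*}
The suprema are essential suprema, and the three spaces are complete. The operator $\cR$ is bounded on each of them, and $\cM$ is bounded on $A$. All constants in this section are absolute.

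\subsection{Product estimates}

\begin{Lemma}\label{lem:prod}
We have $\|a\|_{L^\infty}\le C\|a\|_A$ and
\begin{equation}\label{prod}
\|af\|_X\le C\|a\|_A\|f\|_X .
\end{equation}
Consequently,
\begin{equation}\label{lip}
\|N(h,f_1)-N(h,f_2)\|_X\le C\big(\|\Dx h\|_A+\|f_1\|_Y+\|f_2\|_Y\big)\|f_1-f_2\|_Y .
\end{equation}
If $\rho_0=1$ and $\e>0$, then moreover
\begin{gather}
\|\cK f\|_X\le\|f\|_X,\qquad \|\cJ f\|_A\le\|f\|_A,\label{KJ0}\\
\|\cK f\|_X+\|\cJ f\|_A+\|\cJ f\|_{L^\infty_TL^2}\le C\e\|\Dx f\|_X,\label{KJ1}\\
\|\mathbf 1_{y\le2}\,f\|_X\le Ce^{5/\e^2}\|\pa_tf\|_{L^1_TH^3}\quad\text{if }f|_{t=0}=0.\label{crude}
\end{gather}
\end{Lemma}

\begin{proof}
The first bound holds because $\langle\xi\rangle^{-2}\in L^2(\R^2)$. Since $\Lambda$ is subadditive, the weighted supremum of $\wh{af}$ is bounded by the convolution of the weighted suprema of $\wh a$ and $\wh f$. Hence \eqref{prod} follows from the algebra property of $H^2(\R^2)$. Applying it to each term of $N$ gives \eqref{lip}.

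The kernels of $\cK$ and $\cJ$ have mass at most one, and $e^{\rho z^2}$ increases with $z$. This proves \eqref{KJ0}. The kernels are also bounded by $|\xi|$, and have $L^2_y$ norm at most $|\xi|^{1/2}$. Together with
\[
\int_y^\infty e^{-\rho(y'/\e)^2}dy'\le C\e e^{-\rho z^2},
\]
this proves \eqref{KJ1}. For \eqref{crude}, note that $\rho(\Lambda+z^2)\le5\e^{-2}$ when $y\le2$, and that $\sup_{t,y}|\wh f|\le C\int_0^T\|\pa_t\wh f(s,\xi,\cdot)\|_{H^1_y}\,ds$.
\end{proof}

\subsection{The heat estimate}

Consider the problem
\begin{equation}\label{heat}
L_\e f=q,\qquad f|_{z=0}=\eta,\qquad f|_{t=0}=0,
\end{equation}
where $q\in X$, and $\wh\eta(\cdot,\xi)$ is continuous and vanishes at $t=0$. For almost every $\xi$ this is a heat equation on a half-line. Its unique bounded continuous solution is
\begin{equation}\label{duhamel}
\wh f(t,\xi,z)=\int_0^te^{-\e^2|\xi|^2\tau}\Big(\int_0^\infty G_\tau(z,z')\,\wh q(t-\tau,\xi,z')\,dz'+P_\tau(z)\,\wh\eta(t-\tau,\xi)\Big)d\tau,
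\end{equation}
with
\[
G_\tau(z,z')=\frac{e^{-(z-z')^2/4\tau}-e^{-(z+z')^2/4\tau}}{\sqrt{4\pi\tau}},\qquad
P_\tau(z)=\frac{z\,e^{-z^2/4\tau}}{\sqrt{4\pi}\,\tau^{3/2}} .
\]

\begin{Lemma}\label{lem:heat}
The solution of \eqref{heat} satisfies
\[
\|f\|_Y\le C_0\lambda^{-1/4}\|q\|_X+C_0\|\Dx\eta\|_A .
\]
\end{Lemma}

\begin{proof}
We begin with the boundary term. Since $\rho\le2$ and $\tau\le1/128$,
\[
e^{\rho(t)z^2}\big(|P_\tau|+|z\pa_zP_\tau|\big)\le Cz\tau^{-3/2}e^{-z^2/8\tau}.
\]
The integral of the right side over $\tau>0$ is finite and independent of $z$. As $\rho(t)\le\rho(t-\tau)$, this term contributes at most $C\|\Dx\eta\|_A$.

Now let $\eta=0$. Put $\Phi(t,z)=\rho(t)(\Lambda+z^2)$ and $q^*(\xi)=\sup_{t,z}e^{\Phi}|\wh q|$. From $z^2-z'^2\le2z|z-z'|$ we get
\[
\rho(t-\tau)(z^2-z'^2)\le4z|z-z'|\le\frac{(z-z')^2}{8\tau}+32\tau z^2 .
\]
Since $\lambda\ge64$, it follows that
\[
\Phi(t,z)-\Phi(t-\tau,z')\le\frac{(z-z')^2}{8\tau}-\lambda\tau\Big(\Lambda+\frac{z^2}2\Big).
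\]
Next,
\[
\e^2|\xi|^2+\lambda\Lambda\ge\sqrt\lambda\,|\xi| .
\]
This is clear if $\Lambda=|\xi|$, and follows from the arithmetic--geometric mean inequality if $\Lambda=\e^{-2}$. Finally, $|\pa_z^jG_\tau|\le C\tau^{-(1+j)/2}e^{-(z-z')^2/6\tau}$ for $j=0,1$. We insert these three bounds in \eqref{duhamel} and integrate in $z'$. Using $\lambda/2\ge\sqrt\lambda$ and $\sqrt\lambda\,\tau\le1$, we obtain
\[
e^{\Phi}|\pa_z^j\wh f|\le Cq^*\int_0^\infty\tau^{-j/2}e^{-\sqrt\lambda\,\tau(1+|\xi|+z^2)}\,d\tau
\le Cq^*\big(\sqrt\lambda\,(1+|\xi|+z^2)\big)^{\frac j2-1}.
\]
Hence $e^\Phi\big(\langle\xi\rangle|\wh f|+|z\pa_z\wh f|\big)\le C\lambda^{-1/4}q^*$, which proves the lemma.
\end{proof}

\section{The bootstrap functional and proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Construction of the functional}

The following bounds on the limit profiles are proved in the appendix.

\begin{Lemma}\label{lem:profiles}
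There are $T_a\in(0,1]$ and $C$, depending only on $\|U_0\|_{H^{10}}$, such that \eqref{Euler} and \eqref{Prandtl} have solutions on $[0,T_a]$ with $\omega^e:=\curl U^e=0$ for $y<4$ and
\begin{gather}
\sup_t\|U^e\|_{H^{10}}+\Big\|\sup_te^{\frac72|\xi|}|\wh h|\Big\|_{L^2_\xi}\le C,\label{bd:e}\\
\Big\|\sup_{t,z}e^{\frac32(|\xi|+z^2)}\big(|\wh{u^p}|+|z\pa_z\wh{u^p}|+|\wh{F^p}|\big)\Big\|_{L^2_\xi}\le C.\label{bd:p}
\end{gather}
\end{Lemma}

Until the appendix we take $\rho_0=1$ and $0<\e\le1$. The weight in \eqref{bd:p} is stronger than that of $X$. Therefore
\begin{equation}\label{spare}
\big\|(1+z)\Dx^2\big(u^p,\ z\pa_zu^p,\ F^p\big)\big\|_X+\|v^p\|_X\le C,
\end{equation}
uniformly in $\e$, $\lambda$ and $T\le T_a$. Fix $M$, independent of these parameters, such that $\|u^p\|_Y\le M-1$. Set
\[
W=V-U^e,\qquad r=b-u^p,\qquad
\cE(T)=\|b\|_Y+\|W\|_{L^\infty_TH^3}+\|S\|_{L^\infty_TH^3}.
\]

For fixed $\e$ and $\lambda$, the function $\cE$ is finite and continuous for $T<T^*$, $T\le\min(T_a,\frac1{4\lambda})$, and $\cE(0)=0$. For $W$ and $S$ this follows from \eqref{qual}. The same statement shows that, for almost every $\xi$,
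\[
\wh b(\cdot,\xi,\cdot)\in L^2(0,T;H^3_y)\cap H^1(0,T;H^1_y)\subset C([0,T];H^2_y),
\]
with norm in $L^2(\langle\xi\rangle^6d\xi)$. Thus $\wh b$ and $y\pa_y\wh b$ are continuous in $(t,y)$. The weight is continuous and is at most $e^{5/\e^2}$ on the support of $b$, so dominated convergence applies to $\|b\|_Y$.

In Sections \ref{sec:gap}--\ref{sec:prandtl} we assume
\begin{equation}\label{boot}
T<T^*,\qquad T\le\min\Big(T_a,\frac1{4\lambda}\Big),\qquad \cE(T)\le M .
\end{equation}
The constants $C$ there depend only on $\|U_0\|_{H^{10}}$. In particular \emph{they do not depend on $\e$, $\lambda$ or $T$}. By \eqref{Bb} and \eqref{KJ1}, the assumption implies
\begin{equation}\label{beta}
\|\beta\|_A+\|\beta\|_{L^\infty_TL^2}\le C\e,\qquad |U|\le C\quad\text{on }[0,T]\times\R^3_+ .
\end{equation}
Propositions \ref{prop:gap}, \ref{prop:euler} and \ref{prop:prandtl} provide $T_1>0$ and $\lambda$, independent of $\e$, such that \eqref{boot} and $T\le T_1$ imply
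\begin{equation}\label{key}
\|S\|_{L^\infty_TH^3}+\|W\|_{L^\infty_TH^3}+\|r\|_Y\le C_*\e .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Let $T_0=\min(T_a,T_1,\frac1{4\lambda})$ and $\e\le\e_0:=\min(1,\frac1{2C_*})$. For $T\le T_0$ and $T<T^*$, the estimate \eqref{key} improves $\cE(T)\le M$ to $\cE(T)\le M-\frac12$. By continuity, \eqref{boot} holds for all such $T$. Then $U$ remains bounded by \eqref{beta}, and (NS) gives $T^*>T_0$.

On $[0,T_0]$ we have
\[
U-U^e-(u^p,\e v^p)=W+S+\big(r-\cR\beta,\ \beta-\e v^p\big).
\]
The norms of $H^3$ and $X$ both dominate that of $L^2\cap L^\infty$. Hence the right side is $O(\e)$ in $L^2\cap L^\infty$, by \eqref{key}, \eqref{beta} and \eqref{spare}.

The remaining values of $\e$ lie in a compact subset of $(0,\infty)$. For them, (NS) gives a common existence time and a common bound in $H^2\subset L^2\cap L^\infty$. The estimates then hold after decreasing $T$ and increasing $C$. \qed

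\section{Exponential smallness in the intermediate strip}\label{sec:gap}

\begin{Proposition}\label{prop:gap}
There is $T_1>0$, independent of $\e$ and $\lambda$, such that \eqref{boot} and $T\le T_1$ imply
\[
\|\pa_tm\|_{L^1_TH^4(1,5)}+\|\pa_tS\|_{L^1_TH^4}\le Ce^{-6/\e^2}.
\]
The same bound holds for $\|m\|_{L^\infty_TH^4(1,5)}$ and $\|S\|_{L^\infty_TH^4}$.
\end{Proposition}

\begin{proof}
Choose $0\le\psi\in C_c^\infty(0,6)$ with $\psi=15$ on $[1,5]$, and let $\theta(y)=e^{\psi(y)/\e^2}-1$. Then $\theta$ vanishes near the wall, $\theta\omega|_{t=0}=0$, and $|\theta'|\le C\e^{-2}(1+\theta)$. We test the equation
\[
\pa_t\omega-\e^2\Delta\omega=-\curl(\omega\times U)
\]
with $\theta^2\omega$ and integrate by parts on both sides. Since $|U|\le C$, we get, with $L^2$ norms,
\[
\frac12\frac d{dt}\|\theta\omega\|^2+\e^2\|\theta\na\omega\|^2
\le2\e^2\|\theta\na\omega\|\|\theta'\omega\|+C\|\theta\omega\|\big(\|\theta\na\omega\|+\|\theta'\omega\|\big).
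\]
Young's inequality gives
\[
\frac d{dt}\|\theta\omega\|^2\le C_1\e^{-2}\big(\|\theta\omega\|^2+\|\omega\|^2\big).
\]
Let $T_1=2/C_1$. By Gronwall's lemma and \eqref{energy}, $\|\theta\omega\|\le C\e^{-2}e^{1/\e^2}$ on $[0,T]$. Hence
\[
\|(\omega,\ \omega\times U)\|_{L^2_TL^2(1,5)}\le C\e^{-2}e^{-14/\e^2}.
\]
On the other hand $\omega\times U=\dv(U\otimes U)-\frac12\na|U|^2$. Lemma \ref{lem:int} and Moser's inequality therefore give
\[
\|(\omega,\ \omega\times U)\|_{L^2_TH^{10}(1,5)}\le C\e^{-22}.
\]
By interpolation, the norm in $L^2_TH^5(1,5)$ is at most $C\e^{-12}e^{-7/\e^2}\le Ce^{-6/\e^2}$. In view of \eqref{def:m}, this bounds $\pa_tm$. It also bounds $\pa_tS$, because $1-\chi_p-\chi_e$ is supported in $[1,5]$. The last assertion follows from \eqref{rest} by integration in time.
\end{proof}

\section{Sobolev estimate of the velocity: Euler part}\label{sec:euler}

\begin{Proposition}\label{prop:euler}
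If \eqref{boot} holds and $T\le T_1$, then
\[
\|W\|_{L^\infty_TH^3}+\|\pa_tW\|_{L^\infty_TL^2}\le C\e .
\]
\end{Proposition}

\begin{proof}
Let $w=\curl W$. Both $w$ and $\omega^e$ are supported in $y\ge4$. The reflection of $W$ is a divergence-free field in $H^3(\R^3)$, so
\begin{equation}\label{divcurl}
\|W\|_{H^3}\le C\big(\|W\|_{L^2}+\|w\|_{H^2}\big).
\end{equation}
For $y>2$ the field $B=(-\cR\beta,\beta)$ is harmonic. By \eqref{beta},
\[
\|B\|_{H^3(4,\infty)}\le C\|B\|_{L^2(2,\infty)}\le C\e .
\]
Since $U-U^e=W+B+S$, Proposition \ref{prop:gap} and \eqref{boot} give
\[
\|U-U^e\|_{H^3(4,\infty)}\le\|W\|_{H^3}+C\e,\qquad \|U\|_{H^3(4,\infty)}\le C,\qquad \|E_e\|_{H^3}\le C\e .
\]

Apply $\PP$ to \eqref{eq:chi} with $\chi=\chi_e$, and subtract $\pa_tU^e+\PP(\omega^e\times U^e)=0$. The result is
\[
\pa_tW+\PP\big(w\times U+\e^2\curl w\big)=\PP f,\qquad f=E_e-\omega^e\times(U-U^e)-\e^2\curl\omega^e .
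\]
The preceding bounds and \eqref{bd:e} show that
\begin{equation}\label{dtW}
\|f\|_{H^3}+\|\pa_tW\|_{L^2}\le C\big(\|W\|_{H^3}+\e\big).
\end{equation}
Taking the curl gives
\[
\pa_tw+U\cdot\na w-\e^2\Delta w=w\cdot\na U+\curl f .
\]
The $H^2$ energy estimate for this equation has no boundary terms, because $w=0$ for $y<4$. By $H^2\subset L^\infty$ and $H^1\subset L^4$,
\[
\|w\cdot\na U\|_{H^2}+\sum_{|\alpha|\le2}\|[\pa^\alpha,U\cdot\na]w\|_{L^2}\le C\|U\|_{H^3(4,\infty)}\|w\|_{H^2}.
\]
Together with \eqref{divcurl} and \eqref{dtW}, this yields
\[
\frac d{dt}\big(\|W\|_{L^2}^2+\|w\|_{H^2}^2\big)\le C\big(\|W\|_{L^2}^2+\|w\|_{H^2}^2+\e^2\big).
\]
Since $W(0)=0$, the proposition follows from Gronwall's lemma and \eqref{dtW}.
\end{proof}

\section{Tangential analytic estimate of the velocity: Prandtl part}\label{sec:prandtl}

\begin{Proposition}\label{prop:prandtl}
There is $\lambda\ge64$, independent of $\e$, such that \eqref{boot} and $T\le T_1$ imply $\|r\|_Y\le C\e$.
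\end{Proposition}

\begin{proof}
Subtracting \eqref{eq:up} from \eqref{eq:b}, we find
\begin{equation}\label{eq:r}
\left\{\begin{aligned}
&L_\e r=\cQ E_p-\cQ(F-F^p)-(\cQ F^p-F^p_h)+\e^2\Delta_xu^p,\\
&r|_{z=0}=-(W_h+S_h)|_{y=0},\qquad r|_{t=0}=0 .
\end{aligned}\right.
\end{equation}
Let $\delta=\e+\|r\|_Y$. By \eqref{boot}, $\delta\le2M$. Since $b$ and $E_p$ vanish for $y>2$, we measure their coefficients by $\|a\|_{A'}=\|\mathbf 1_{y\le2}\,a\|_A$.

\smallskip
\noindent\textbf{Step 1. The coefficients.}
We claim that
\begin{equation}\label{coef}
\Big\|\frac a{y+\delta}\Big\|_{A'}\le C\qquad\text{for }\ a=\Dx(g-h),\quad \gamma,\quad \cM\big(\na_x\cdot(g-h)\big),\quad v .
\end{equation}
By \eqref{def:g},
\[
g-h=(u^e-h)+(W_h+S_h)-\cR\beta,\qquad \gamma=\pa_yu^e+\pa_y(W_h+S_h)+\na_x\beta .
\]
We treat the three groups of terms in turn.

For $y\le2$, formula \eqref{cosh} gives
\[
\langle\xi\rangle|\wh{u^e}-\wh h|+|\pa_y\wh{u^e}|\le Cy\langle\xi\rangle^2e^{2|\xi|}|\wh h| .
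\]
Since $\rho\Lambda\le|\xi|$, the bound \eqref{bd:e} shows that $y^{-1}\Dx(u^e-h)$ and $y^{-1}\pa_yu^e$ are bounded in $A'$.

Next,
\begin{equation}\label{WS}
\|\Dx(W_h+S_h)\|_{A'}+\|\pa_y(W_h+S_h)\|_{A'}\le C\e .
\end{equation}
For $W$ this follows from \eqref{cosh}, \eqref{trace} and Proposition \ref{prop:euler}. For $S$ it follows from \eqref{crude} and Proposition \ref{prop:gap}.

Finally $\beta=-\cJ\cR\cdot(r+u^p)$. We use \eqref{KJ0} for $r$, and \eqref{KJ1} with \eqref{spare} for $u^p$, to get $\|\Dx\beta\|_A\le C\delta$.

This proves \eqref{coef} for the first two coefficients. The third follows from the first, because $y+\delta$ increases with $y$. Moreover $u=h+(g-h)+b$ now satisfies $\|\Dx u\|_{A'}\le C$. As $v=-y\cM(\na_x\cdot u)$, we obtain the last case of \eqref{coef}, and also $\|U\|_{A'}\le C$.

\smallskip
\noindent\textbf{Step 2. The nonlinear term.}
On the support of $b$ we have $y\le2$ and $yb=yr+\e zu^p$, and likewise for $z\pa_zb$. By \eqref{spare} and $\|b\|_Y\le M$,
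\begin{equation}\label{yb}
\|(y+\delta)\Dx b\|_X+\|(y+\delta)z\pa_zb\|_X\le C\delta .
\end{equation}
From \eqref{def:F} we compute
\begin{align*}
F_h-N(h,b)&=(g-h)\cdot\na_xb-\cM\big(\na_x\cdot(g-h)\big)z\pa_zb+\sum_{j=1}^2b_j\na_x(g_j-h_j)-v\na_xc,\\
F_3-h\cdot\na_xc&=(g-h)\cdot\na_xc+b\cdot\gamma .
\end{align*}
Recall that $c=-\cR\cdot b$. Each term on the right is thus the product of a factor controlled by \eqref{coef} and a factor controlled by \eqref{yb}. By \eqref{prod}, it is $O(\delta)$ in $X$. By \eqref{lip} and \eqref{prod}, the field $(N(h,b),\,h\cdot\na_xc)$ differs from $F^p$ by $O(\|r\|_Y)$ in $X$. Therefore
\[
\|F-F^p\|_X\le C\delta .
\]

\smallskip
\noindent\textbf{Step 3. The source terms.}
By \eqref{crude} and Proposition \ref{prop:gap}, the three fields
\[
\na\chi_p\times m,\qquad \na\chi_p\times\curl m,\qquad \curl(\na\chi_p\times m)
\]
are $O(e^{-1/\e^2})$ in $X$. Since $\|U\|_{A'}\le C$, it follows from \eqref{def:E} that $\|E_p\|_X\le C\e$. By \eqref{KJ1} and \eqref{spare},
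\[
\|\cQ F^p-F^p_h\|_X+\e^2\|\Delta_xu^p\|_X\le C\e .
\]

\smallskip
\noindent\textbf{Step 4. Conclusion.}
The operator $\cQ$ is bounded on $X$ by \eqref{KJ0}. Steps 2 and 3 thus give $\|L_\e r\|_X\le C\delta$. The boundary value in \eqref{eq:r} is controlled by \eqref{WS}. Lemma \ref{lem:heat} yields
\[
\|r\|_Y\le C_2\lambda^{-1/4}\big(\e+\|r\|_Y\big)+C_2\e,
\]
where $C_2$ does not depend on $\lambda$. It remains to take $\lambda=\max\big(64,(2C_2)^4\big)$.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{lem:profiles}, using only (E) and Lemmas \ref{lem:pot}, \ref{lem:prod} and \ref{lem:heat}.

\subsection{Well-posedness of the Euler system}

By \eqref{rest}, the reflection of $U_0$ is a divergence-free field in $H^{10}(\R^3)$. The solution given by (E) keeps the reflection symmetry, by uniqueness. Its restriction to $\R^3_+$ therefore solves \eqref{Euler} on an interval $[0,T_e]$ with $T_e\le1$. The support of the vorticity is carried by the flow. After decreasing $T_e$ so that $T_e\|U^e\|_{L^\infty}\le2$, we have $\omega^e=0$ for $y<4$. Now \eqref{trace}, applied to $U^e$, completes the proof of \eqref{bd:e}. For almost every $\xi$, the function $\wh h(\cdot,\xi)$ is continuous and vanishes at $t=0$.

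\subsection{Well-posedness of the Prandtl system}

We use the spaces of Section \ref{sec:fun} with $\e=0$, $\rho_0=2$ and $T=T_a:=\min(T_e,\frac1{2\lambda})$. This $\lambda$ is unrelated to the one chosen in Section \ref{sec:prandtl}. By \eqref{bd:e}, $\|\Dx h\|_A\le K$ for some $K$ independent of $\lambda$.

For $f\in Y$, let $\mathcal Tf$ be the solution of \eqref{heat} with $q=-N(h,f)$ and $\eta=-h$. Note that $N(h,0)=0$. On the ball $\|f\|_Y\le2C_0K$, Lemma \ref{lem:heat} and \eqref{lip} give
\[
\|\mathcal Tf\|_Y\le C_0K+C\lambda^{-1/4}K^2,\qquad
\|\mathcal Tf_1-\mathcal Tf_2\|_Y\le C\lambda^{-1/4}K\|f_1-f_2\|_Y .
\]
For large $\lambda$, the map $\mathcal T$ is a contraction of this ball. Its fixed point $u^p$ solves \eqref{eq:up}, and hence solves \eqref{Prandtl} with $v^p=\int_z^\infty\na_x\cdot u^p\,dz'$. By Lemma \ref{lem:prod}, $F^p$ is bounded in $X$. Since $\rho\ge\frac32$ on $[0,T_a]$, we obtain \eqref{bd:p}. This proves Lemma \ref{lem:profiles}. \qed

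\smallskip
The solution is unique among those for which, for some $\sigma\in(0,2]$,
\[
\sup_{t,z}e^{\sigma(|\xi|+z^2)}\big(|\wh{u^p}|+|z\pa_z\wh{u^p}|\big)\in L^2_\xi .
\]
Indeed, take $\e=0$ and $\rho_0=\sigma/2$. By Lemma \ref{lem:heat} and \eqref{lip}, the difference $f$ of two such solutions satisfies $\|f\|_Y\le C\lambda^{-1/4}\|f\|_Y$, with $C$ independent of $\lambda$. For large $\lambda$ it therefore vanishes up to time $\rho_0/(4\lambda)$. The argument can be repeated from that time with the same constants.

\end{document}
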